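\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Singularities of double EPW sextics]{Singularities of double EPW sextics associated to Gushel-Mukai surfaces}
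\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beri determined the $K3$ surfaces of degree $10$ which have a smooth associated double $EPW$ sextic. We treat Gushel-Mukai surfaces with arbitrary singularities. The double $EPW$ sextic is semi-log-canonical, respectively canonical, exactly when the surface is. In the canonical case we give a hyper-K\"ahler resolution and the analytic type of every singular point.

For strongly smooth surfaces we count the singular points in any characteristic other than $2$. There are at most $132$, and this value is attained in characteristic $3$ and in no other.
\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian subspace $A\subset\bw3\IC^6$ defines a degeneracy locus $Y_A\subseteq\IP^5$. Unless it is the whole space, $Y_A$ is a sextic hypersurface with a natural double cover $X_A$, the double $EPW$ sextic. O'Grady proved that $X_A$ is a hyper-K\"ahler fourfold for $A$ general \cite{OG06}. By his work and that of Debarre and Kuznetsov \cite{DK1}, a Gushel-Mukai ($GM$) surface $S\subset\IP^6$ determines such a subspace $A(S)$. These constructions are recalled in Section \ref{sec:prelim}.

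\medskip

The main theorem of Beri's paper \cite{Beri} states that, for a complex strongly smooth $GM$ surface $S$, the fourfold $X_{A(S)}$ is smooth precisely when $S$ has no line and no elliptic pencil of degree $5$. This leads to a broader question: \emph{for an arbitrary $GM$ surface $S$, what are the singularities of $X_{A(S)}$?}

\medskip

Sections \ref{sec:rdp} and \ref{sec:slc} deal with this question. The next statement collects Theorems \ref{teo:res}, \ref{teo:local} and \ref{teo:slc}. We say that $X_A$ is \emph{defined} when $Y_A\neq\IP^5$.

\begin{teo}\label{teo:A}
Let $S$ be a complex $GM$ surface, ordinary or special, possibly reducible or non-reduced.
\begin{itemize}
\item[1)] $X_{A(S)}$ is defined and semi-log-canonical if and only if $S$ is semi-log-canonical.
\item[2)] $X_{A(S)}$ is defined and has canonical singularities if and only if $S$ has at most rational double points. In this case it is resolved by a projective hyper-K\"ahler manifold, a moduli space of sheaves on the minimal resolution $\tS$ of $S$.
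\item[3)] In case $2)$, the lattice $\NS(\tS)$ and the hyperplane class determine the analytic type of $X_{A(S)}$ at every point. The two-dimensional components of $\sing(X_{A(S)})$, with their transversal $ADE$ types, are given by a root system built from the exceptional curves and the quartic elliptic pencils of $\tS$. The isolated singular points come from classes of lines and of quintic elliptic pencils.
\end{itemize}
\end{teo}

The closest earlier results are due to O'Grady. He described the singular points of $X_A$ when $A$ has no decomposable vectors \cite{OG13}, and he resolved $X_A$ when $A$ is general among the subspaces having one \cite{OG15}. For general $S$, the link between $X_{A(S)}$ and sheaves on $S$ goes back to Mukai and O'Grady \cite{Mukai,OG05,OG06}. See \cite{LB} for a recent modular description of the smooth double $EPW$ sextics of $GM$ fourfolds. Theorem \ref{teo:A} has no generality hypothesis. Part $3)$ uses the local theory of Bridgeland moduli spaces \cite{AS}. Part $1)$ and the ``only if'' in $2)$ come from a comparison of volume forms.

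\medskip

In Section \ref{sec:bound} we return to strongly smooth surfaces. We replace Beri's criterion by an exact count, valid in positive characteristic too, and we find the largest value of this count. An \emph{elliptic pencil} is a base point free complete pencil of curves of arithmetic genus one.

\begin{teo}\label{teo:B}
Let $S$ be a strongly smooth $GM$ surface over an algebraically closed field of characteristic $p\neq2$, with $n_1$ lines and $n_5$ quintic elliptic pencils. Then
\[|\sing(X_{A(S)})|=n_1+\tfrac12n_5\leq132.\]
Equality forces $p=3$, and it holds for some surface in characteristic $3$.
\end{teo}

The singular points give a system of equiangular lines, which we bound in Appendix \ref{sec:app}. We do not determine the maximum in a fixed characteristic $p\neq3$. In characteristic $0$ the classical inequality \eqref{eq:relative} already gives the bound $96$.

\subsection{Notations}
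The ground field is algebraically closed of characteristic $p\neq2$ in Sections \ref{sec:prelim} and \ref{sec:bound}, and it is $\IC$ in Sections \ref{sec:rdp} and \ref{sec:slc}. A subscript on a vector space is its dimension. Decomposable vectors are non-zero. We abbreviate semi-log-canonical to \emph{slc}; canonical singularities are normal by definition. The Mukai pairing is $((r,D,s),(r',D',s'))=D\cdot D'-rs'-r's$. A \emph{root} has square $-2$, except in positive definite lattices, where it has square $2$.

\section{EPW sextics and Gushel-Mukai surfaces}\label{sec:prelim}

\subsection{Double $EPW$ sextics}\label{sec:epw}
Let $A\subset\bw3V_6$ be Lagrangian for the wedge product. The spaces $F_x=x\wedge\bw2V_6$ form a Lagrangian bundle $F$ on $\IP(V_6)$, and $Y_A$ is the degeneracy scheme of $\lambda_A\colon F\to A^\vee\otimes\cO$. We write $Y_A^k$ for the locus where $\dim(A\cap F_x)=k$.

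Suppose $Y_A\neq\IP(V_6)$ and put $\mathcal R=\operatorname{Coker}(\lambda_A)(-3)$. A natural isomorphism $\mathcal R\cong\mathcal Hom(\mathcal R,\cO_{Y_A})$ makes $\cO_{Y_A}\oplus\mathcal R$ an algebra, whose spectrum is $f\colon X_A\to Y_A$. See \cite[Section 1]{OG13}, and \cite{DK2} for $p>0$. Both summands have locally free resolutions of length one on $\IP(V_6)$. Hence $X_A$ is Cohen-Macaulay, and duality for $f$ gives $\omega_{X_A}\cong\cO_{X_A}$. When $A$ varies, the same construction gives, locally on the base, a flat family with trivial relative dualizing sheaf.

Near $[x]\in Y_A^k$, with $k\geq1$, the sheaf $\mathcal R$ is presented by a symmetric $k\times k$ matrix $\gamma$ vanishing at $[x]$. \'Etale locally, $X_A\subset\IP(V_6)\times\mathbb A^k$ has equations
\begin{equation}\label{eq:local}
\gamma z=0,\qquad z\,{}^tz=\operatorname{adj}(\gamma).
\end{equation}
If we view $A\cap F_x$ inside $\bw2(V_6/x)$, the derivative of $\gamma$ along $y\in V_6/x$ is, up to a constant, the form $(\alpha,\beta)\mapsto y\wedge\alpha\wedge\beta$ on $A\cap F_x$. Over $\IC$ the next lemma is due to O'Grady.

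\begin{lemma}\label{lem:local}
Suppose that $[x]\in Y_A^k$, $k\geq 1$, and that $A\cap F_x$ has no decomposable vector. Then $k\leq3$. If $k=1$, then $Y_A$ is smooth at $[x]$; otherwise $Y_A^k$ has dimension at most $2$ at $[x]$. If $k\leq2$, then $X_A$ is smooth above $[x]$. If $k=3$, then $f^{-1}[x]$ is one singular point.
\end{lemma}
\begin{proof}
We have $k\leq3$ because $G(2,5)$ has codimension $3$ in $\IP^9$. Suppose that $\alpha,\beta\in A\cap F_x$ are non-zero and $\alpha\wedge\beta=0$. As $\alpha$ has rank $4$, they are independent and lie in $\bw2U_4$, where $U_4$ is the support of $\alpha$. Their span then meets the quadric $G(2,U_4)$, a contradiction. For a two-dimensional $K\subseteq A\cap F_x$, every element of $\Sym^2K$ is a product, so $d\gamma\colon V_6/x\to\Sym^2K^\vee$ is surjective. Likewise $d\gamma\neq0$ if $k=1$. The statements now follow from \eqref{eq:local}; for $k=3$ these equations have no linear terms.
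\end{proof}

\subsection{Gushel-Mukai surfaces}
Let $CG\subset\IP(V_1\oplus\bw2V_5)$ be the cone over $G(2,V_5)$ with vertex $\IP(V_1)$.

\begin{defi}
A \emph{$GM$ surface} is a two-dimensional scheme $S=CG\cap\IP(W)\cap Q$ which does not contain the vertex, where $\dim W=7$ and $Q=\{q_0=0\}\subset\IP(W)$ is a quadric. Its \emph{hull} is $M_S=CG\cap\IP(W)$. The surface is \emph{ordinary} if the projection $\mu\colon W\to\bw2V_5$ is injective, and \emph{special} otherwise. It is \emph{strongly smooth} if it is ordinary and $S$, $M_S$ are smooth.
\end{defi}

The hull is a Cohen-Macaulay threefold of degree $5$. The surface is arithmetically Gorenstein of degree $10$, with $\omega_S\cong\cO_S$. It is cut out by a six-dimensional space of quadrics $q(x)$, $x\in V_6=V_5\oplus\langle x_0\rangle$. Here $q(x_0)=q_0$, and $q(y)(w,w')=y\wedge\mu w\wedge\mu w'$ for $y\in V_5$. Following \cite[Section 3]{DK1}, the associated Lagrangian subspace is
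\begin{equation}\label{eq:A}
A=A(S)=\{\xi+x_0\wedge\mu w\ |\ \xi\in\bw3V_5,\ w\in W,\ \xi\wedge\mu(-)+q_0(w,-)=0\}.
\end{equation}
It follows that $A\cap\bw3V_5=\mu(W)^\perp$ and that, for $x\notin V_5$,
\begin{equation}\label{eq:ker}
\ker q(x)\xrightarrow{\ \sim\ }A\cap F_x,\qquad w\mapsto x\wedge\mu w.
\end{equation}
Over the smooth points of $Y_A-\IP(V_5)$, the cover $X_A$ parametrizes the two rulings of the rank $6$ quadric $Q(x)=\{q(x)=0\}$. This is isotropic reduction along $A\cap\bw3V_5$, followed by the description of the cover through linear spaces on quadrics \cite[Sections 3 and 4]{DK2}.

For $s\in S$, let $K_s\subseteq V_6$ be the space of quadrics singular at $s$. Since $V_6$ cuts out $S\subset\IP^6$, we have
\begin{equation}\label{eq:emb}
\dim K_s=\dim T_sS.
\end{equation}

\begin{lemma}\label{lem:dec}
The set $\IP(A)\cap G(3,V_6)$ is empty if $S$ is strongly smooth. It is finite if $p=0$ and $S$ has at most rational double points.
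\end{lemma}
\begin{proof}
Let $\bw3U_3\subset A$. Suppose first that $U_3=U_2+\langle x\rangle$ with $U_2\subset V_5$ and $x\notin V_5$. By \eqref{eq:ker} there is $w\in\ker q(x)$ such that $\mu w$ spans $\bw2U_2$. Then $s=[w]$ lies on $S$ and $U_3\subseteq K_s$. By \eqref{eq:emb} the point $s$ is singular, and $U_3=K_s$ if it is a rational double point.

The subspaces $U_3\subset V_5$ are the points of $G(3,V_5)\cap\IP(\mu(W)^\perp)$. For $B\subset\bw2V_5$, the intersection $G(2,V_5)\cap\IP(B)$ fails to be transverse exactly when there is a flag $U_2\subset U_3$ with $\bw2U_2\subset B$ and $\bw3U_3\subset B^\perp$. The same condition expresses non-transversality of $G(3,V_5)\cap\IP(B^\perp)$. If $\dim B=7$ and $\bw3U_3\subset B^\perp$, then $B$ meets $\bw2U_3$, so such a flag exists. This settles the strongly smooth case.

In the other case $S$ is an ample Cartier divisor on $M_S$ with isolated singularities, so $\dim\sing(M_S)\leq1$. A general $W_5\subset W$ therefore gives a transverse section for $B=\mu(W_5)$. Thus $G(3,V_5)\cap\IP(B^\perp)$ is a smooth elliptic quintic spanning $\IP(B^\perp)$. It meets the proper subspace $\IP(\mu(W)^\perp)$ in a finite set.
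\end{proof}

\subsection{Classes of small degree}\label{sec:classes}
Let $S\subset\IP^6$ be a $K3$ surface of degree $10$, cut out by quadrics, with at most rational double points. Let $H$ be the hyperplane class on its minimal resolution $\tS$. The Mukai vectors
\[\bv=(2,H,2),\qquad\bu=(1,0,-1)\]
are orthogonal and have square $2$. The algebraic Mukai vectors orthogonal to $\bu$ form a hyperbolic lattice $\Lambda_S=\{(a,D,a)\}$. We denote by $R$ the finite root system formed by the roots of $\Lambda_S$ orthogonal to $\bv$.

\begin{lemma}\label{lem:classes}
\begin{itemize}
\item[1)] If $D\cdot H\leq5$ then $h^0(D)\leq2$. If $D\cdot H\leq3$ then $h^0(D)\leq1$.
\item[2)] No $w\in\Lambda_S$ satisfies $w^2=0$ and $(w,\bv)=1$.
\item[3)] $R$ consists of the vectors $(0,C,0)$ with $C^2=-2$, $C\cdot H=0$, and $\pm(1,E,1)$ with $E^2=0$, $E\cdot H=4$.
\item[4)] Up to $e\mapsto\bv-e$, the roots $e\in\Lambda_S$ with $(e,\bv)=1$ are the $(0,\ell,0)$ with $\ell^2=-2$, $\ell\cdot H=1$, and the $(1,D,1)$ with $D^2=0$, $D\cdot H=5$.
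\end{itemize}
\end{lemma}
\begin{proof}
A general hyperplane section is a smooth canonical curve of genus $6$ cut out by quadrics. It has no $g^1_d$ with $d\leq3$ and no $g^2_d$ with $d\leq5$. In $1)$, restriction of sections to this curve is injective, since $(D-H)\cdot H<0$. This proves $1)$. By Riemann-Roch, $(D^2,D\cdot H)$ is never $(0,1)$, $(0,2)$, $(0,3)$ or $(2,5)$.

For $w=(a,D,a)$ we have $D^2=w^2+2a^2$ and $D\cdot H=(w,\bv)+4a$, while $10D^2\leq(D\cdot H)^2$. In $2)$ this gives $0\leq a\leq2$, and $D$ or $H-D$ is of type $(0,1)$ or $(2,5)$. In $3)$ it gives $|a|\leq2$, and for $a=\pm2$ the class $H\mp D$ is of type $(0,2)$. In $4)$ it gives $-1\leq a\leq3$. We may assume $a\leq1$, and for $a=-1$ the class $-D$ is of type $(0,3)$.
\end{proof}

\section{$K3$ surfaces with rational double points}\label{sec:rdp}

In this section $S$ is a complex $GM$ surface with at most rational double points and $A=A(S)$. Two choices are needed to state the results.

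Let $\cF$ be a torsion-free sheaf on $\tS$ with Mukai vector $\bv$, so that $c_2(\cF)=5$. A saturated rank one subsheaf with determinant $D$ gives a non-zero class $2D-H$ of square at least $-10$. The hyperplanes orthogonal to such classes are locally finite in the positive cone. We fix a rational ample class $H'$ close to $H$ and on none of them. Then $\mu_H$-stability of $\cF$ implies $H'$-stability, which implies $\mu_H$-semistability. The moduli space $\cM$ of $H'$-stable sheaves with vector $\bv$ is a projective hyper-K\"ahler fourfold of $K3^{[2]}$-type, and there is a Hodge isometry $\theta\colon\bv^\perp\to H^2(\cM,\IZ)$, see \cite{Yoshioka}.

\begin{teo}\label{teo:res}
The double $EPW$ sextic $X_A$ is defined and normal. There is a birational morphism $c\colon\cM\to X_A$ such that $c^*f^*\cO(1)$ has class $\pm\theta(\bu)$. In particular $X_A$ has canonical singularities.
\end{teo}

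Next we fix $\eta\in\Lambda_S\otimes\mathbb Q$ close to $\bv$ and orthogonal to no root of $\Lambda_S$. We call $w\in\Lambda_S$ \emph{positive} if $w^2\geq-2$ and $(w,\eta)>0$. For $\eta$ close enough, every positive class has $(w,\bv)\geq0$. A positive root is \emph{simple} if it is not a sum of two or more positive classes. The simple roots lying in $R$ form a basis of $R$.

To classes $w_i$ with multiplicities $n_i$ we attach the quiver with $(w_i,w_j)$ edges between $i\neq j$ and $1+w_i^2/2$ loops at $i$. Its \emph{quiver variety} is the reduced affine Hamiltonian reduction at $0$ of the representations of the doubled quiver with dimension vector $(n_i)$.

\begin{teo}\label{teo:local}
Let $R_1,\dots,R_m$ be the irreducible components of $R$. The singular locus of $X_A$ is the union of $m$ irreducible surfaces $\Sigma_1,\dots,\Sigma_m$, birational to $K3$ surfaces, and of a finite set of \emph{distinguished points}, with the following properties.
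\begin{itemize}
\item[1)] At a point of $\Sigma_j$ which is not distinguished, $X_A$ is locally the product of $\IC^2$ and the rational double point of type $R_j$.
\item[2)] Distinguished points correspond bijectively to expressions $\bv=\sum n_ie_i$, with $n_i\geq1$ and $e_i$ distinct simple roots. The germ of $X_A$ at such a point is that of the quiver variety of $(e_i,n_i)$ at the origin. The point lies on $\Sigma_j$ if and only if some $e_i$ belongs to $R_j$.
\item[3)] Isolated singular points correspond bijectively to pairs $\{e,\bv-e\}$ of roots as in Lemma \ref{lem:classes}, $4)$ which are orthogonal to $R$. There $X_A$ is locally the closure of the minimal nilpotent orbit of $\mathfrak{sl}_3$.
\end{itemize}
\end{teo}

\subsection{A hyper-K\"ahler resolution}

\begin{lemma}\label{lem:h0}
Every $\cF\in\cM$ has $h^0(\cF)=4$ and $h^1(\cF)=h^2(\cF)=0$.
\end{lemma}
\begin{proof}
We have $\chi(\cF)=4$ and $\operatorname{Hom}(\cF,\cO)=0$, so it suffices to show that every extension $0\to\cO\to\cG\to\cF\to0$ splits. Filter $\cG$ with torsion-free $\mu_H$-stable factors of non-increasing slopes. The slopes lie in $[0,5]$, the degrees add up to $10$ and the Euler characteristics add up to $6$. Each factor is simple, so its Mukai vector has square at least $-2$. As $(3,H,3)^2=-8$, there are at least two factors.

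Suppose that no rank one factor has trivial determinant. By Lemma \ref{lem:classes}, and by the Hodge index theorem in degree $0$, a rank one factor has $\chi\leq2$, and $\chi=2$ requires degree at least $4$. This rules out three factors. So there is a factor with vector $(2,D,s)$, where $D\neq H$, $0\leq D\cdot H\leq10$ and $4s\leq D^2+2$. Then $D^2\leq8$, and this factor has $\chi=2+s\leq4$. The other factor therefore has $\chi=2$, which gives $D\cdot H\leq6$, $D^2\leq2$ and $s\leq1$. Hence $\chi(\cG)\leq5$, a contradiction.

Thus some factor is an ideal sheaf of points. The others have slope $5$, so it is the last one, and we get a non-zero map $\cG\to\cO$. This map does not factor through $\cF$, so it splits the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:res}]
We proceed in three steps.

\medskip

\noindent\textit{$X_A$ is defined and normal.} By Lemma \ref{lem:dec}, the space $A\cap F_x$ has no decomposable vector for $[x]$ outside a finite union $Z$ of planes. By \eqref{eq:ker}, for $[x]\notin Z\cup\IP(V_5)$ the quadric $Q(x)$ is smooth along $S$. Bertini's theorem shows that the general $Q(x)$ is smooth, so $Y_A\neq\IP(V_6)$. By Lemma \ref{lem:local}, both $Y_A$ and $X_A$ are smooth in codimension one. Being Cohen-Macaulay, they are normal.

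\medskip

\noindent\textit{A morphism $\varphi\colon\cM\to\IP(V_6)$.} Let $\cF\in\cM$ and $U=H^0(\cF)$. The Pl\"ucker relation spans a line in $\Sym^2\bw2U$. Its image under $d\colon\bw2U\to H^0(H)=W^\vee$ is a quadratic form $q_\cF$ vanishing on $S$. Suppose $q_\cF=0$. Then the image of $W$ in $\bw2U^\vee$ is isotropic, so $\ker d$ contains a maximal isotropic subspace, which is $\bw2U_3$ or $s\wedge U$. In both cases three independent sections generate a rank one subsheaf of $\cF$. Its degree is at most $5$, against Lemma \ref{lem:classes}. So $q_\cF\neq0$.

By Lemma \ref{lem:h0} this construction works in families, and defines $\varphi(\cF)=[q_\cF]$. Take a local universal family, with determinant $H\boxtimes\mathcal N$ and direct image $\mathcal U$ on $\cM$. The forms $q_\cF$ give a subbundle $\det\mathcal U\subset V_6\otimes\mathcal N^2$. Hence $\varphi^*\cO(1)$ is the determinant line bundle of $2[\cO_{pt}]-[\cO_{\tS}]$. This class has Mukai vector $-\bu$, so $c_1(\varphi^*\cO(1))=\pm\theta(\bu)$.

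\medskip

\noindent\textit{$\varphi$ lifts to $X_A$.} Let $X^\circ$ be the preimage of $Y_A^1-(Z\cup\IP(V_5))$, a smooth dense open subset of $X_A$. A point of $X^\circ$ is a rank $6$ quadric $Q(x)$, with vertex outside $S$, together with a ruling. Projection from the vertex maps $\tS$ to a smooth quadric in $\IP^5$. We identify this quadric with $G(2,4)$ so that the chosen ruling consists of the zero loci of the sections of the quotient bundle. Let $\cF$ be the pull-back of this bundle and $U\subseteq H^0(\cF)$ the pull-back of its sections. The map $\bw2U\to W^\vee$ is injective, since $S$ spans $\IP(W)$.

We have $c_1(\cF)=H$. For a general $\IP^3\subset Q(x)$ of the ruling, $c_2(\cF)$ is the length of $S\cap\IP^3=M_S\cap\IP^3$, which is $5$. So $\cF$ has Mukai vector $\bv$. A torsion-free rank one quotient of degree at most $5$ would have $h^0\leq2$. Its kernel would contain two independent elements of $U$, whose wedge product would vanish. Hence $\cF$ is $\mu_H$-stable.

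The family of quadrics with a ruling is \'etale locally trivial, so we obtain a morphism $\psi\colon X^\circ\to\cM$. By Lemma \ref{lem:h0} we have $U=H^0(\cF)$. Thus $\varphi\circ\psi=f$, and $\cF$ determines the ruling, whose members have equations $d(s\wedge U)$ for $s\in U$. So $\psi$ is an injective morphism of smooth fourfolds, hence an open immersion. As $f$ is finite and $\cM$ is normal, $\psi^{-1}$ extends to a morphism $c$ with $f\circ c=\varphi$. It is crepant because both canonical sheaves are trivial.
\end{proof}

\subsection{The singular locus}
The plane $\langle\eta,\bu\rangle$ is positive definite and orthogonal to no algebraic root of the Mukai lattice. By \cite[Theorem 1.1]{Bridgeland}, for one choice of sign there is a stability condition $\sigma$ on $\tS$, in the distinguished component, with central charge $(\eta\pm i\bu,-)$. We only consider $\sigma$-semistable objects of phase $0$; their classes lie in $\Lambda_S$. We use the following known facts.
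\begin{itemize}
\item[a)] Every positive class is the class of a semistable object. Stable objects have positive classes, and those of class $w$ form a smooth space of dimension $w^2+2$. Non-isomorphic stable objects have classes with non-negative pairing \cite[Section 2]{BM2}.
\item[b)] Let $w$ be positive and primitive with $w^2\geq0$, and let $\sigma_+$ be generic near $\sigma$. Then $M_{\sigma_+}(w)$ is a projective hyper-K\"ahler manifold of $K3^{[n]}$-type, with $2n=w^2+2$. There is a Hodge isometry $\theta_+\colon\bv^\perp\to H^2(M_{\sigma_+}(\bv),\IZ)$. One of the classes $\pm\theta_+(\bu)$ is nef, and has degree zero exactly on the curves of objects which are $S$-equivalent for $\sigma$ \cite{BM1,BM2}.
\item[c)] Polystable objects of class $w$ are the points of a proper algebraic space $M_\sigma(w)$, which we take with its reduced structure. Its germ at $\bigoplus\mathcal E_i^{\oplus n_i}$, where the $\mathcal E_i$ are distinct stable objects of classes $w_i$, is that of the quiver variety of $(w_i,n_i)$ at the origin \cite{AS}.
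\item[d)] Quiver varieties are irreducible and normal. Suppose that the quiver is connected and that $w=\sum n_iw_i$ satisfies $(w,w_i)\geq0$ for all $i$. Then the dimension vector lies in Kac's fundamental region, and the quiver variety has dimension at least $w^2+2$ \cite{CB1,CB2}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{teo:local}]
\textit{Stable spherical objects.} By a), a simple root is the class of exactly one stable object. Conversely, let the root $e$ be the class of a stable object. If it were not simple, it would be a sum of classes $w_i$ of other stable objects, and $e^2=\sum(e,w_i)\geq0$.

\medskip

\noindent\textit{Polystable objects of class $\bv$.} Write $\bv=\sum n_iw_i$ for such an object, and suppose $w_1^2\geq0$. Then $0<(w_1,\bv)\leq2$ and $2w_1^2\leq(w_1,\bv)^2$. By Lemma \ref{lem:classes}, $2)$ we get $(w_1,\bv)=2$. So $n_1=1$ and the other $w_i$ lie in $R$. Either $w_1=\bv$, or $w_1^2=0$ and $\delta=\bv-w_1$ lies in $R$. In the latter case $(\delta,e)=-(w_1,e)\leq0$ for every simple $e\in R$, so $\delta$ is the highest root $\delta_j$ of some $R_j$. There are thus three kinds of points in $M_\sigma(\bv)$:
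\begin{itemize}
\item[(i)] stable objects;
\item[(ii)] sums $\mathcal E\oplus\mathcal T_j$, with $\mathcal E$ stable of class $\bv_j=\bv-\delta_j$ and $\mathcal T_j$ the unique polystable object of class $\delta_j$;
\item[(iii)] one object for each expression $\bv=\sum n_ie_i$ in simple roots.
\end{itemize}
There are finitely many points of kind (iii), since only finitely many roots have $0\leq(e,\bv)\leq2$.

\medskip

\noindent\textit{Stable objects are dense in $M_\sigma(w)$ for $w=\bv$ and $w=\bv_j$.} The isotropic class $\bv_j$ is positive, and primitive by Lemma \ref{lem:classes}, $2)$. It pairs non-negatively with the class of every stable object. This is clear except for a simple root $e$ with $(e,\bv)>0$. If $(e,\bv_j)<0$, the reflection $w'$ of $\bv_j$ in $e$ would be isotropic with $0<(w',\bv)<2$, which is excluded. It follows that the stable factors of a strictly semistable object of class $\bv_j$ are orthogonal to $\bv_j$, hence spherical.

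So for both values of $w$ the strictly semistable locus has dimension less than $w^2+2$. Moreover the quiver of any point is connected. Otherwise $w=a+b$, with $a$, $b$ orthogonal and of positive degree against $\eta$. Then $a^2=(a,w)\geq0$ and $b^2\geq0$, so $a$ and $b$ are proportional isotropic classes, against the primitivity of $w$. Density now follows from c) and d). Consequently $M_{\sigma_+}(w)\to M_\sigma(w)$ is a birational morphism onto a normal space.

\medskip

\noindent\textit{$M_\sigma(\bv)$ is isomorphic to $X_A$.} Let $L=c^*f^*\cO(1)$ and let $L_+$ be the nef class in b). Both have square $2$, so they are big and semiample. The ample model of $L$ is $X_A$. By b) and the previous step, that of $L_+$ is $M_\sigma(\bv)$. One of the Hodge isometries $\pm\theta_+\theta^{-1}$ maps $L$ to $L_+$. It preserves the orientation, so it is a parallel transport operator \cite[Lemma 9.2]{Markman}. By the Torelli theorem it is the composition of the action of a birational map $g$ with an element of the Weyl group of prime exceptional divisors \cite[Theorems 1.3 and 6.18]{Markman}. An orbit of this group meets the closed movable cone at most once, so $g_*L=L_+$. Since $g$ is an isomorphism in codimension one, the ample models agree.

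\medskip

\noindent\textit{Conclusion.} Points of kind (i) are smooth. Let $\Sigma_j$ be the image of $M_\sigma(\bv_j)$ under the injective map $\mathcal E\mapsto\mathcal E\oplus\mathcal T_j$. At a point of kind (ii) the quiver is the extended Dynkin diagram of $R_j$ with one loop at the extending vertex, and the dimension vector is the minimal imaginary root. The loop contributes a factor $\IC^2$ and the rest gives the Kleinian singularity \cite{CB1}. This proves $1)$.

The distinguished points are those of kind (iii). Suppose that the part $z$ of $\sum n_ie_i$ supported on $R_j$ is non-zero. For each simple $e\in R_j$, the equality $(\bv,e)=0$ gives $(z,e)\leq0$. Since $\delta_j$ is the fundamental cycle of $R_j$, we get $z\geq\delta_j$, so the point lies on $\Sigma_j$. The converse is clear, and $2)$ follows.

If no $e_i$ lies in $R$, then $\bv=e+e'$ with $(e,\bv)=(e',\bv)=1$. Both roots pair non-negatively with a basis of $R$, so both are orthogonal to $R$. As $(e,e')=3$, the quiver variety is the set of traceless $3\times3$ matrices of rank at most one, which is singular at the origin. Conversely, let $e\perp R$ be a root with $(e,\bv)=1$. If $e$ were not simple, then $e=w+z$ with $w$ positive and $0\neq z\in\IZ R$, and $w^2=-2+z^2<-2$. So $e$ is simple, and so is $\bv-e$. This proves $3)$.
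\end{proof}

\section{Surfaces whose associated double $EPW$ sextic is slc}\label{sec:slc}

\begin{teo}\label{teo:slc}
Let $S$ be a complex $GM$ surface. If $S$ is slc, then $X_{A(S)}$ is defined. If $X_{A(S)}$ is defined, it is slc (resp.\ canonical) if and only if $S$ is slc (resp.\ canonical).
\end{teo}

We use a known criterion, cf.\ \cite{BJ,EFM}. We include its deduction because our total spaces need not be normal.

\begin{lemma}\label{lem:vol}
Let $\cZ$ be a flat projective family of connected Gorenstein schemes over the germ of a smooth algebraic curve, with $Z_t$ smooth for $t\neq0$. Suppose that $\Omega$ generates the relative dualizing sheaf, and set $\Vol(Z_t)=\int_{Z_t}|\Omega_t|^2$. Then $\Vol(Z_t)$ is bounded away from zero as $t\to0$. It is $O(|t|^{-\varepsilon})$ for all $\varepsilon>0$ if and only if $Z_0$ is slc. It is bounded if and only if $Z_0$ is canonical.
\end{lemma}
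\begin{proof}
Take a log resolution of $(\cZ,Z_0)$ which is an isomorphism for $t\neq0$. Let $m_i$ and $k_i$ be the orders of $t$ and of $\Omega\wedge dt$ along the components $E_i$ of its central fibre. Put $\kappa=\min(k_i+1)/m_i$, and let $d+1$ be the largest number of components attaining the minimum which have a common point. By \cite[Theorem A]{BJ},
\[\Vol(Z_t)\asymp|t|^{2(\kappa-1)}\,\big|\log|t|\big|^d.\]
If $\cZ$ is not normal, then $\Omega\wedge dt$ has a pole along the conductor divisor, so $\kappa\leq0$; in this case $Z_0$ is not reduced. If $\cZ$ is normal, then $\kappa\leq1$, with equality exactly when $(\cZ,Z_0)$ is log canonical. By inversion of adjunction \cite[Theorem 4.9]{Kollar}, this means that $Z_0$ is slc. Finally let $\kappa=1$. By the connectedness theorem, $d=0$ if and only if $(\cZ,Z_0)$ is plt, that is, if and only if $Z_0$ is klt \cite[Theorems 5.48 and 5.50]{KM}. For a Gorenstein variety, klt means canonical.
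\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:slc}]
Suppose that $S$ is slc and $Y_{A(S)}=\IP(V_6)$. By \eqref{eq:ker} and Bertini's theorem, the spaces $\IP(K_s)$, $s\in S$, cover a dense subset of $\IP(V_6)$. Outside a finite set $S$ is smooth or has double normal crossings, and by \eqref{eq:emb} these points contribute a set of dimension at most $3$. So $K_s=V_6$ for some $s$. Then $S$ is a cone over a curve $C$ with $\omega_C\cong\cO_C(1)$. The blow-up of its vertex has discrepancy $-2$, a contradiction.

Let $P$ be the space of tuples of four linear forms and one quadratic form on $V_1\oplus\bw2V_5$ which define a $GM$ surface. It is open in an affine space. Consider pairs formed by a point of $P$ and a singular point $s$ of the surface. The point $s$ moves in the smooth locus of $CG$, which is homogeneous of dimension $7$. For fixed $s$ we impose five linear conditions, and we ask that an arbitrary $5\times7$ Jacobian matrix drop rank, an irreducible condition of codimension $3$. So the pairs form an irreducible variety of dimension $\dim P-1$. The quadratic form has an arbitrary $2$-jet at $s$, so for a general pair $s$ is a node. Therefore, outside a subset of codimension at least $2$ in $P$, the surfaces have at most nodes.

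Let $B\subset P$ be a small ball around a point $b_0$ where the double $EPW$ sextic is defined. We have families $S_b$ and $X_b$ over $B$, and we fix generators $\omega$, $\Omega$ of their relative dualizing sheaves. Both fibres are smooth on a dense Zariski open subset $B^\circ$ of $B$. There we set
\[g(b)=\log\Vol(X_b)-2\log\Vol(S_b).\]

We claim that $g$ is pluriharmonic. For $b\in B^\circ$ the crepant morphism of Theorem \ref{teo:res} is an isomorphism, so $H^2(X_b,\IZ)$ is Hodge isometric to $\bv^\perp$. On a small ball in $B^\circ$ there are countably many flat isometries between these lattices, and each is a Hodge isometry on a closed analytic subset. Hence one of them is a Hodge isometry everywhere. It sends $\omega_b$ to a holomorphically varying symplectic form $\tau_b$ on $X_b$, and $\Omega_b=u(b)\tau_b^2$ for a holomorphic unit $u$. The Fujiki relation gives $\Vol(X_b)=2|u(b)|^2\Vol(S_b)^2$, which proves the claim.

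Near a general point of a divisorial component of $B-B^\circ$, the surfaces $S_b$ have at most nodes, so the $X_b$ are canonical by Theorem \ref{teo:res}. Choose coordinates $(t,z)$ such that the divisor is $t=0$ and $z$ is constant on parallel affine lines. By Lemma \ref{lem:vol}, $g$ is bounded as $t\to0$ for each fixed $z$. Write $g=a\log|t|+\operatorname{Re}\phi(t,z)$, with $\phi$ holomorphic for $t\neq0$. Boundedness forces $a$ and all negative Laurent coefficients of $\phi$ to vanish. So $g$ extends pluriharmonically outside an analytic subset of codimension at least $2$. The complement of this subset is simply connected, so $g$ is there the real part of a holomorphic function, and it extends to $B$ by Hartogs' theorem.

Thus $\Vol(X_b)\asymp\Vol(S_b)^2$ near $b_0$. We conclude by applying Lemma \ref{lem:vol} to both families along a general line through $b_0$.
\end{proof}

\section{Bounds on the number of singular points}\label{sec:bound}

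Now the characteristic is any $p\neq2$. Theorem \ref{teo:B} is the union of the three propositions below.

\subsection{Counting the singular points}

\begin{prop}\label{prop:count}
Let $S$ be strongly smooth and $A=A(S)$. Then $X_A$ is defined, and $f$ maps $\sing(X_A)$ bijectively onto $Y_A^3$. The points of $Y_A^3\cap\IP(V_5)$ correspond bijectively to the lines on $S$. The quintic elliptic pencils on $S$ come in pairs $\{|D|,|H-D|\}$, which correspond bijectively to the points of $Y_A^3-\IP(V_5)$.
\end{prop}

Over $\IC$, the assertion about lines is proved in \cite[Section 3]{Beri}.

\begin{proof}
We view $W$ inside $\bw2V_5$. For $0\neq y\in V_5$ put $L_y=W\cap(y\wedge V_5)$ and $N_y=W^\perp\cap(y\wedge\bw2V_5)$. The map $W\to\bw2(V_5/y)$ has kernel $L_y$, and its image has annihilator $N_y$, so $\dim L_y=1+\dim N_y$. By Lemma \ref{lem:dec}, the space $N_y\subset\bw2(V_5/y)$ contains no non-zero vector isotropic for the Pl\"ucker form. Hence $\dim N_y\leq1$, and $q(y)$ has rank $6-\dim N_y\geq5$. The forms in $y\wedge\bw2V_5$ restrict onto the annihilator of $L_y$ in $W^\vee$, so \eqref{eq:A} gives
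\[\dim(A\cap F_y)=\dim N_y+\dim\ker(q_0|_{L_y}).\]
This equals $3$ exactly when $\IP(L_y)$ is a line contained in $S$. Each line of $G(2,V_5)$ lies in $\IP(y\wedge V_5)$ for a unique $[y]$, whence the bijection for lines.

The spaces $\IP(L_y)$ cover $M_S$, and the flags $y\in U_2$ with $[U_2]\in M_S$ form an irreducible fourfold dominating $\IP(V_5)$. So for general $y$ the space $\IP(L_y)$ is a point outside $Q$, and $A\cap F_y=0$. Thus $X_A$ is defined, and Lemmas \ref{lem:local} and \ref{lem:dec} describe its singular locus.

There is no quartic elliptic pencil $|E|$ on $S$. Indeed we would have $h^0(H-E)\geq3$. Multiplication of sections would give a $2\times3$ matrix of linear forms, whose minors span a three-dimensional space of quadrics of rank at most $4$ containing $S$. This space would meet $V_5$, where the rank is at least $5$.

Let $D^2=0$ and $D\cdot H=5$. By Lemma \ref{lem:classes} the moving part of $|D|$ is an elliptic pencil of degree $4$ or $5$. So $|D|$ is itself an elliptic pencil, and so is $|H-D|\neq|D|$. Multiplication of their sections gives a quadric of rank at most $4$ containing $S$. By \eqref{eq:ker} and Lemma \ref{lem:local} its rank is $4$, and it is a point of $Y_A^3-\IP(V_5)$. Conversely, such a point is a rank $4$ quadric $Q(x)$, whose vertex misses the smooth surface $S=M_S\cap Q(x)$. Its rulings cut out base point free pencils $|D|$, $|D'|$ with $D+D'=H$ and $D^2=D'^2=0$, so both have degree $5$. The two constructions are mutually inverse.
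\end{proof}

\subsection{The upper bound}
The method of embedding a lattice of curve classes in a definite lattice of small determinant is inspired by Degtyarev's use of Niemeier lattices \cite{Degtyarev}.

\begin{prop}\label{prop:bound}
Let $S$ be strongly smooth and $n=|\sing(X_{A(S)})|$. If $n\geq132$, then $n=132$ and $p=3$.
\end{prop}
\begin{proof}
Let $L$ be the orthogonal complement of $\bv$ in $\Lambda_S$, with the sign of the form reversed. It is even and positive definite, of the same rank as $\NS(S)$. It has no roots, by Lemma \ref{lem:classes} and the absence of quartic elliptic pencils. By Proposition \ref{prop:count} and Lemma \ref{lem:classes}, there are $n$ pairs $\{e,\bv-e\}$ of roots with $(e,\bv)=1$. They give $n$ pairs $\pm(e-\bv/2)$ of vectors of square $5/2$, all in one class $\alpha\in L^*/L$ of order $2$. The product of vectors from two distinct pairs lies in $\frac12+\IZ$, and it is not $\pm\frac32$ since $L$ has no roots. So it is $\pm\frac12$.

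By \eqref{eq:relative}, $L$ has rank $22$. Hence $p>0$ and $\NS(S)$ has discriminant group $(\IZ/p\IZ)^{2\sigma}$ for some $\sigma$ \cite{Artin}. The discriminant form of $L$ is then $q_\alpha\oplus q_\beta\oplus q_p$. Here $q_\alpha$ and $q_\beta$ come from $\bv$ and $\bu$ and are copies of the discriminant form of $\langle2\rangle$, while $q_p$ is a form on $(\IZ/p\IZ)^{2\sigma}$. In a maximal even overlattice $\bar L$, the form $q_p$ is replaced by an anisotropic form $\bar q_p$ of dimension $0$ or $2$. Dimension $0$ is excluded by Milgram's formula, as $22\not\equiv2\pmod8$.

The form $-(q_\beta\oplus\bar q_p)$ has length $2$ and signature $3$ modulo $8$. By \cite[Corollary 1.10.2]{Nikulin} it is the discriminant form of an even positive definite lattice $K$ of rank $3$. Gluing $\bar L$ and $K$ gives an even lattice $\Gamma$ of rank $25$ and determinant $2$, in which $K$ is primitive and whose dual contains the class $\alpha$. By Proposition \ref{prop:app}, $K$ contains $A_2$.

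The form on $K/pK$ has rank one, so $p$ divides $\det A_2=3$. Now $K\otimes\IZ_3=\langle2\rangle\oplus K'(3)$, where $\langle2\rangle$ is spanned by a root of $A_2$ and $K'$ is unimodular. So $A_2\otimes\IZ_3=\langle2\rangle\oplus\langle6\rangle$ is an orthogonal summand of $K\otimes\IZ_3$. At the other primes $A_2$ is unimodular. As $\det K=18$, we get $K\cong A_2\oplus\langle6\rangle$, and Proposition \ref{prop:app} gives $n=132$.
\end{proof}

\subsection{A surface attaining the bound}

\begin{prop}\label{prop:example}
In characteristic $3$ there is a strongly smooth $GM$ surface $S$ such that $X_{A(S)}$ has $132$ singular points.
\end{prop}
\begin{proof}
\textit{The lattice.} We use the standard coordinates on the Leech lattice, with scalar product $\frac18\sum x_iy_i$ \cite[Chapters 4 and 10]{CS}. Let $w=(2^{12},0^{12})$ and $w'=(0^{12},2^{12})$ be supported on complementary dodecads. They span a copy of $\langle6\rangle^{\oplus2}$, which is primitive since it has no proper even overlattice. Its orthogonal complement $L$ has no roots. The discriminant form of $L$ is $q_\alpha\oplus q_\beta\oplus q_3$ as above, where $\alpha$, $\beta$ are glued to $w/2$, $w'/2$ and $q_3$ lives on $(\IZ/3\IZ)^2$.

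There are $132$ octads meeting the first dodecad in two points. Each gives two minimal vectors $x$ of shape $(3,-1,1^{10};1^6,(-1)^6)$, with $x\cdot w=3$ and $x\cdot w'=0$. So the class $\alpha$ contains $264$ vectors $x-w/2$ of square $5/2$, and the same holds for $\beta$. The class $\alpha+\beta$ has no vector of square $1$. Indeed, adding $(w+w')/2$ to it would give a minimal vector with coordinate sum $24$. But this sum is at most $16$ for even minimal vectors, and is $4$ modulo $8$ for odd ones.

Take orthogonal vectors $\bu$, $\bv$ of square $2$. Let $N$ be the overlattice of $\IZ\bu\oplus\IZ\bv\oplus L(-1)$ obtained by gluing $\bv/2$ to $\alpha$ and $\bu/2$ to $\beta$. Choose $s\in\beta$ of square $5/2$ in $L^*$, and put $f_1=s-\bu/2-\bv$ and $f_0=f_1+\bu$. These elements of $N$ are isotropic, with $(f_0,f_1)=-1$. Their orthogonal complement $N_0$ is even of signature $(1,21)$, with discriminant group $(\IZ/3\IZ)^2$. Writing $(a,D,b)=af_0+D+bf_1$, we have $\bu=(1,0,-1)$ and $\bv=(2,H,2)$ with $H^2=10$.

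By \cite{RS}, $N_0$ is the N\'eron-Severi lattice of the supersingular $K3$ surface $S$ of Artin invariant $1$ in characteristic $3$. Up to sign and reflections, $H$ is nef. No class $D$ has $(D^2,D\cdot H)$ equal to $(-2,0)$, $(0,1)$, $(0,2)$, $(0,4)$ or $(2,5)$. Otherwise $L$ would contain, respectively, the root
\[(0,D,0),\quad(2,H-2D,2),\quad(2,H-D,2),\quad(1,D,1),\quad(0,H-2D,0).\]
Type $(0,3)$ is excluded too, since $(1,D,0)-(\bu+\bv)/2$ would be a vector of square $1$ in $\alpha+\beta$. By \cite{SD}, $H$ embeds $S$ in $\IP^6$ as an intersection of quadrics. So Lemma \ref{lem:classes} applies, and moreover $h^0(D)\leq1$ whenever $D\cdot H\leq4$.

\medskip

\noindent\textit{$S$ is a strongly smooth $GM$ surface.} We follow Mukai's vector bundle method. The pair $(S,H)$ lifts to characteristic $0$ \cite{Deligne}, where semistable sheaves with Mukai vector $(2,H,3)$ exist \cite{Yoshioka}. By \cite{Langton} there is a torsion-free $\mu_H$-semistable sheaf $\mathcal E$ on $S$ with this vector, and $h^0(\mathcal E)\geq5$. A saturated rank one subsheaf of degree $5$ would give $h^0(\mathcal E)\leq2+2$. So all rank one subsheaves have degree at most $4$, hence $h^0\leq1$.

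Choose $V_5^\vee\subseteq H^0(\mathcal E)$. The kernel of $\bw2V_5^\vee\to H^0(H)$ has no decomposable vector, so its dimension is at most $3$ and the map is surjective. Therefore $S\subset M=G(2,V_5)\cap\IP(W)$, where $W=H^0(H)^\vee$. Since $W^\perp$ has no decomposable vector, $M$ is a smooth irreducible threefold of degree $5$, lying on exactly five independent quadrics. The surface $S$ lies on a sixth quadric $Q$, and $S=M\cap Q$ by degree.

The $264$ vectors of square $5/2$ in $\alpha$ give $132$ pairs of roots $\{e,\bv-e\}$ with $(e,\bv)=1$. By Lemma \ref{lem:classes} and Proposition \ref{prop:count}, $X_{A(S)}$ has at least $132$ singular points. Proposition \ref{prop:bound} gives equality.
\end{proof}

\appendix

\section{Equiangular lines in lattices of determinant two}\label{sec:app}

Consider $n$ vectors of square $5/2$ in $\mathbb R^D$, $D<25$, with mutual products $\pm\frac12$. Their Gram matrix $G$ satisfies $(\tr G)^2\leq D\tr G^2$. This gives the relative bound of van Lint and Seidel \cite{vLS},
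\begin{equation}\label{eq:relative}
n\leq\frac{24D}{25-D},
\end{equation}
which is $96$, $126$, $176$ for $D=20$, $21$, $22$. We improve it for $D=22$ under an arithmetic hypothesis. The lattices $\Gamma$ below were classified by Borcherds \cite{Borcherds}. We do not need the classification, only theta series identities of the kind used by Venkov \cite[Chapter 18]{CS}.

\begin{prop}\label{prop:app}
Let $\Gamma$ be an even positive definite lattice of rank $25$ and determinant $2$, and let $K\subset\Gamma$ be a primitive sublattice of rank $3$. Let $I$ be a set of $n\geq132$ pairs $\pm x$ of vectors of square $5/2$ in $\Gamma^*\cap K^\perp$, with products $\pm\frac12$ between distinct pairs. Then $K$ contains $A_2$. If $K\cong A_2\oplus\langle6\rangle$, then $n=132$.
\end{prop}
\begin{proof}
Squares in $\Gamma^*-\Gamma$ are $\frac12$ modulo $2$. Suppose that some $z\in\Gamma^*$ has square $\frac12$. Then $\Gamma=\IZ(2z)\oplus\Gamma'$, and $I$ is represented by vectors $z+\rho_i$, where the $\rho_i$ are roots of $\Gamma'$ with mutual products $0$ or $-1$. They form a union of Dynkin diagrams and of extended diagrams with at least three vertices, so $n\leq36$. Hence there is no such $z$.

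\medskip

\noindent\textit{Theta series.} Let $\mathcal X$ be the set of all pairs $\pm x\in\Gamma^*$ of square $5/2$, and let $r$ be the number of pairs $\pm\rho$ of roots of $\Gamma$. Sums over $x$ and over $\rho$ run over these pairs. For $P$ harmonic of even degree $d$, the series $\sum_{y\in\Gamma^*}P(y)q^{2y^2}$ lies in Kohnen's plus space of weight $25/2+d$. By \cite[Proposition 1]{Kohnen} it can be written as
\[g_1(4\tau)(1+2q+2q^4+\cdots)+g_2(4\tau)(1-10q-70q^4-48q^5+\cdots),\]
with $g_1$, $g_2$ modular forms of level one and weights $12+d$, $10+d$. Call its coefficients $c_i$; we have $c_1=0$. For $d=0$ this gives $g_2=E_{10}/6$ and $c_5=2c_4+540$. For $d=2,4$ both $g_i$ are cusp forms, and there is none of weight $14$. So $c_5=-10c_4$ if $d=2$, and $c_5=2c_4$ if $d=4$. Decomposing a quadratic form $Q$ and a quartic form $P$ into harmonic parts, we obtain
\begin{align}
|\mathcal X|&=270+2r,\qquad\sum_xQ(x)=(27+r)\tr Q-10\sum_\rho Q(\rho),\label{eq:two}\\
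\sum_xP(x)&=\frac{r+15}{48}\Delta^2P+\sum_\rho\Big(2P-\frac12\Delta P\Big)(\rho).\label{eq:four}
\end{align}

\medskip

\noindent\textit{A graph.} We have $x\cdot\rho\in\{0,\pm1\}$, since $x\cdot\rho=2$ would give $(x-\rho)^2=\frac12$. Distinct elements of $\mathcal X$ have product $\pm\frac12$ or $\pm\frac32$; in the second case we call them \emph{adjacent}. The neighbours of $x$ are its reflections in the roots not orthogonal to it, and no two elements of $I$ are adjacent. Taking $Q(y)=(y\cdot x)^2$ in \eqref{eq:two} shows that every $x$ has the same number $k$ of neighbours, and
\[r=6k+3.\]
For a root $\rho$, let $h_\rho$ be the Coxeter number of its irreducible component. Let $M_\rho$, resp.\ $m_\rho$, be the number of elements of $\mathcal X$, resp.\ $I$, not orthogonal to $\rho$. Taking $Q(y)=(y\cdot\rho)^2$ in \eqref{eq:two}, and using the reflection in $\rho$, we get
\begin{equation}\label{eq:m}
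M_\rho=60+12k-20h_\rho,\qquad m_\rho\leq M_\rho/2,\qquad\sum_\rho m_\rho=nk.
\end{equation}

\medskip

\noindent\textit{Two inequalities.} Let $t_y$ be the square of the projection of $y$ to $K\otimes\mathbb R$, and put $T=\sum_\rho t_\rho$. For each component of the root system, $\sum\rho\otimes\rho/h_\rho$ is the orthogonal projection onto its span. Hence
\begin{equation}\label{eq:trace}
\sum_\rho t_\rho/h_\rho\leq3.
\end{equation}
Applying \eqref{eq:two} to $t$ and \eqref{eq:four} to $t^2$, for which $\Delta t^2=20t$ and $\Delta^2t^2=120$, we find
\begin{equation}\label{eq:first}
n+\sum_{x\notin I}(1-2t_x)^2=96+8\sum_\rho t_\rho^2.
\end{equation}

Choose signs so that the $m_\rho$ vectors above have product $1$ with $\rho$, and let $e_\rho$ be the number of unordered pairs among them with product $-\frac12$. Their sum lies in $K^\perp$, has product $m_\rho$ with $\rho$, and has square $m_\rho^2/2+2m_\rho-2e_\rho$. For $\rho\notin K$ the Cauchy-Schwarz inequality gives
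\begin{equation}\label{eq:edges}
0\leq2e_\rho\leq2m_\rho-\frac{m_\rho^2t_\rho}{2(2-t_\rho)}.
\end{equation}
Also $n-m_\rho\leq126$, by \eqref{eq:relative} with $D=21$. Therefore
\begin{equation}\label{eq:outside}
m_\rho\geq6\quad\text{and}\quad t_\rho\leq\frac8{m_\rho+4}\leq\frac45\qquad\text{for }\rho\notin K.
\end{equation}
For $\rho\in K$ we have $m_\rho=e_\rho=0$ and $t_\rho=2$.

For $x\notin I$ let $d_x$ be its number of neighbours in $I$. The reflection in $\rho$ of a vector of $I$ not orthogonal to $\rho$ has $t=t_\rho$, so $\sum d_x(1-2t_x)=\sum m_\rho(1-2t_\rho)$. Let $x-\rho$ and $x-\rho'$ be distinct neighbours of $x$ in $I$, where $x\cdot\rho=x\cdot\rho'=1$. Their product is $\frac12+\rho\cdot\rho'$. We cannot have $\rho\cdot\rho'=-1$, as $\rho+\rho'$ would be a root having product $2$ with $x$. So $\rho\cdot\rho'=0$, and $\{\rho-x,x-\rho'\}$ is one of the pairs counted by $e_\rho$. This shows that $\sum d_x(d_x-1)\leq\sum2e_\rho$, that is, $\sum d_x^2\leq\sum(m_\rho+2e_\rho)$.

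We now expand $\sum_{x\notin I}(1-2t_x-d_x/3)^2\geq0$, using \eqref{eq:first} and \eqref{eq:edges}:
\[n\leq96+\sum_\rho\Big(8t_\rho^2-\frac{m_\rho}3+\frac43m_\rho t_\rho-\frac{m_\rho^2t_\rho}{18(2-t_\rho)}\Big),\]
where the last term is omitted for $\rho\in K$. Since $\frac43m-\frac{m^2}{18(2-t)}\leq8(2-t)$ for all $m$, each summand is at most $16t_\rho-m_\rho/3$. Thus
\begin{equation}\label{eq:second}
n\leq\frac{3(96+16T)}{k+3}.
\end{equation}

\medskip

\noindent\textit{The case $k\geq4$.} A component contained in $K$ has $h\leq4$. Any other has $h\leq(12+3k)/5$, by \eqref{eq:m} and \eqref{eq:outside}. By \eqref{eq:trace} we get $T\leq12$ for $k=4$, $T\leq15$ for $k=5$, and $T\leq(36+9k)/5$ for $k\geq6$. In each case \eqref{eq:second} gives $n\leq128$, a contradiction.

\medskip

\noindent\textit{The cases $k=1,2,3$.} By \eqref{eq:m} we have $h_\rho\leq4$ and $M_\rho>0$, so each component has type $A_{h-1}$ with $h\leq4$. A non-zero projection of $x\in\mathcal X$ to a component is a minuscule weight. It is not the middle weight of $A_3$, which would give four neighbours. So the orbit of $x$ under the Weyl group of the component consists of $h$ mutually adjacent elements. Hence $h\leq k+1$, and $\sum m_\rho\leq\frac1h\sum M_\rho$ on each component. Let $a$ and $b$ be the numbers of components $A_2$ and $A_3$, and let $T'$ and $T''$ be their contributions to $T$. By \eqref{eq:trace},
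\[T\leq6+T'/3+T''/2.\]

Let $k=1$. There are nine roots, with $m_\rho\leq16$ and $\sum m_\rho\geq132$. So none lies in $K$, and at most one has $m_\rho<10$. By \eqref{eq:outside}, $\sum t_\rho^2\leq(4/5)^2+8(4/7)^2<4$. Then \eqref{eq:first} gives $n<128$, a contradiction.

Let $k=2$. Then $b=0$ and $2n\leq22(15-3a)+24a$, so $a\leq1$. If $K$ contains no $A_2$, then $T'\leq2+2\cdot\frac45$ and $T\leq7.2$, and \eqref{eq:second} gives $n<127$. So $K$ contains the component $A_2$, and $2n\leq22\cdot12$. Thus $n=132$.

Let $k=3$. Then $3n\leq588-48a-144b$, so $a+3b\leq4$. If $b=0$, then $T\leq9$ by \eqref{eq:trace}, and $n\leq120$. So $b=1$. On the component $A_3$ we have $\sum m_\rho\leq24$, so by \eqref{eq:outside} at least two of its six pairs of roots lie in $K$. If these two are orthogonal, the other four have $t_\rho\geq1$ and lie in $K$ too. In any case $K$ contains $A_2$. Suppose now that $K\cong A_2\oplus\langle6\rangle$, so that $T''\leq3\cdot2+3\cdot\frac45$. If $a=0$, then $T\leq10.2$ and \eqref{eq:second} gives $n<130$. So $a=1$ and $3n\leq396$. Thus $n=132$.

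\medskip

\noindent\textit{The case $k=0$.} Here $r=3$ and $M_\rho=0$, so the root system is $A_2$. It lies in $K$ by \eqref{eq:outside}. Suppose that $K=A_2\oplus\IZ y$ with $y^2=6$. By \eqref{eq:two} and \eqref{eq:four} we have $|\mathcal X|=276$, $\sum(x\cdot y)^2=180$ and $\sum(x\cdot y)^4=324$. The products $x\cdot y$ are integers and vanish on $I$, so
\[4n\leq\sum_x\big((x\cdot y)^2-1\big)\big((x\cdot y)^2-4\big)=324-900+1104=528.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} E. Arbarello and G. Sacc\`a, \emph{Singularities of Bridgeland moduli spaces for K3 categories: an update}, arXiv:2307.07789.

\bibitem{Artin} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 543--567.

\bibitem{BM1} A. Bayer and E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014), 707--752.

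\bibitem{BM2} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014), 505--590.

\bibitem{Beri} P. Beri, \emph{Double EPW sextics associated with Gushel--Mukai surfaces}, Proc. Roy. Soc. Edinburgh Sect. A (2024), doi:10.1017/prm.2024.136; arXiv:2011.12223.

\bibitem{Borcherds} R. Borcherds, \emph{The Leech lattice and other lattices}, Ph.D. thesis, Cambridge, 1985.

\bibitem{BJ} S. Boucksom and M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. \textbf{4} (2017), 87--139.

\bibitem{Bridgeland} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem{CS} J. Conway and N. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{CB1} W. Crawley-Boevey, \emph{Decomposition of Marsden--Weinstein reductions for representations of quivers}, Compositio Math. \textbf{130} (2002), 225--239.

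\bibitem{CB2} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. \textbf{325} (2003), 55--79.

\bibitem{DK1} O. Debarre and A. Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. \textbf{5} (2018), 15--76.

\bibitem{DK2} O. Debarre and A. Kuznetsov, \emph{Double covers of quadratic degeneracy and Lagrangian intersection loci}, Math. Ann. \textbf{378} (2020), 1435--1469.

\bibitem{Degtyarev} A. Degtyarev, \emph{Tritangents to sextic curves via Niemeier lattices}, preprint, 2019.

\bibitem{Deligne} P. Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, Lecture Notes in Math. 868, Springer, 1981, 58--79.

\bibitem{EFM} D. Eriksson, G. Freixas i Montplet and C. Mourougane, \emph{Singularities of metrics on Hodge bundles and their topological invariants}, Algebr. Geom. \textbf{5} (2018), 742--775.

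\bibitem{Kohnen} W. Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. \textbf{248} (1980), 249--266.

\bibitem{Kollar} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{Langton} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem{LB} L. Li Bassi, \emph{The categorical Hilbert square and the two double EPW sextics of a Gushel-Mukai fourfold}, arXiv:2612.00526.

\bibitem{vLS} J. van Lint and J. Seidel, \emph{Equilateral point sets in elliptic geometry}, Indag. Math. \textbf{28} (1966), 335--348.

\bibitem{Markman} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Complex and differential geometry, Springer, 2011, 257--322.

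\bibitem{Mukai} S. Mukai, \emph{Moduli of vector bundles on K3 surfaces, and symplectic manifolds}, Sugaku Expositions \textbf{1} (1988), 139--174.

\bibitem{Nikulin} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 111--177.

\bibitem{OG05} K. O'Grady, \emph{Involutions and linear systems on holomorphic symplectic manifolds}, Geom. Funct. Anal. \textbf{15} (2005), 1223--1274.

\bibitem{OG06} K. O'Grady, \emph{Irreducible symplectic 4-folds and Eisenbud-Popescu-Walter sextics}, Duke Math. J. \textbf{134} (2006), 99--137.

\bibitem{OG13} K. O'Grady, \emph{Double covers of EPW-sextics}, Michigan Math. J. \textbf{62} (2013), 143--184.

\bibitem{OG15} K. O'Grady, \emph{Periods of double EPW-sextics}, Math. Z. \textbf{280} (2015), 485--524.

\bibitem{RS} A. Rudakov and I. Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. \textbf{22} (1983), 1476--1533.

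\bibitem{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem{Yoshioka} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001), 817--884.

\end{thebibliography}
\end{document}
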